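\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\kp}{\kappa}
\newcommand{\XN}{X^{\{N\}}}
\newcommand{\Xn}{X^{\{n\}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Uh}{U^{\mathrm{h}}}
\newcommand{\Ush}{U^{\mathrm{sh}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\title[Exact range of the Auslander criterion for openness]{The exact range of the geometric\\ Auslander criterion for openness}
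\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all locally Noetherian schemes $Y$ and integers $N$ such that universal
openness of a morphism to $Y$ is detected by vertical components in its $N$'th fibred
power. The base need not be normal or even unibranch: what matters is connectedness of
its punctured henselizations. The best exponent is computed for every base, and it can
exceed $\dim Y$. For schemes of finite type over a field, we solve the same problem for
Zariski openness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this note we find the exact range of validity of the openness criterion of Adamus,
Bierstone and Milman \cite[Thm.\,1.1]{ABM}. Let $\vp:X\to Y$ be a morphism locally of
finite type, and let $\XN$ be the fibred product of $N$ copies of $X$ over $Y$. Their
theorem says that, if $Y$ is a normal scheme of dimension $n$ and of finite type over a
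field, then $\vp$ is open exactly when $\Xn$ has no vertical component. We remove the
ground field, replace normality by a necessary and sufficient condition, and compute
the least possible exponent for each base (Theorems~\ref{thm:main}
and~\ref{thm:field}).

The criterion is modelled on Auslander's test for freeness by torsion in a tensor power
\cite{Au}; see \cite{AI} for the corresponding test for flatness. For holomorphic maps
to a locally irreducible space, a fibred power criterion for openness was proved by
Kwieci\'nski and Tworzewski \cite[Thm.\,4]{KT}. They also treat locally reducible
targets, either by pulling back to the normalization \cite[Thm.\,5]{KT}, or by showing
that a high fibred power detects openness along \emph{some} branch at each point
\cite[Thm.\,6]{KT}. Adamus and Seyedinejad \cite[Thm.\,4.3]{AS} replace the fibred power
by a blowing-up, for a normal base and a pure-dimensional source. Koll\'ar
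\cite[\S\,2]{Ko} studies universal openness over Noetherian schemes, including the
fibred square of a morphism with pure-dimensional fibres (see
Remark~\ref{rem:kollar}). The main new point here is that openness along one branch
spreads to the others, through their intersections and through monodromy. As a result,
the criterion holds over many bases with several branches.

By a \emph{generic point} of a scheme we mean the generic point of one of its
irreducible components. An irreducible component of a $Y$-scheme is \emph{vertical} if
its generic point does not lie over a generic point of $Y$. Let $Y$ be locally
Noetherian, and let $y\in Y$ be a non-generic point. Write $\Uh_y$ and $\Ush_y$ for the
punctured spectra of the henselization and of the strict henselization of $\OO_{Y,y}$,
and put
\[
c(y)\ :=\ \text{the number of connected components of }\Ush_y\,.
\]

\begin{theorem}
\label{thm:main}
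Let $Y$ be a locally Noetherian scheme, and let $N\geq1$. The following conditions are
equivalent.
\begin{enumerate}
\item A morphism $X\to Y$ locally of finite type is universally open if and only if
$\XN$ has no vertical component.
\item For every non-generic point $y\in Y$, the scheme $\Uh_y$ is connected and
\[
c(y)\cdot\dim\OO_{Y,y}\ \leq\ N\,.
\]
\end{enumerate}
\end{theorem}

If $Y$ is geometrically unibranch, then every $\Ush_y$ is irreducible, so (2) just says
that $N\geq\dim Y$. In this case open morphisms are universally open, and we obtain the
following affine statement.

\begin{corollary}
\label{cor:affine}
Let $R$ be a geometrically unibranch (for example, normal) Noetherian domain of
dimension $n\geq1$, and let $A$ be an $R$-algebra of finite type. Then
$\Spec A\to\Spec R$ is open if and only if $(A^{\otimes_R^n})_{\mathrm{red}}$ is
torsion-free over $R$. For no such $R$ can $n$ be replaced by a smaller exponent.
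\end{corollary}

Over other bases, an open morphism need not be universally open. In the setting of
\cite{ABM}, the question for Zariski openness has the following answer.

\begin{theorem}
\label{thm:field}
Let $Y$ be a scheme of finite type over a field, and let $N\geq2$. The following
conditions are equivalent.
\begin{enumerate}
\item A morphism $X\to Y$ locally of finite type is open if and only if $\XN$ has no
vertical component.
\item Condition \textup{(2)} of Theorem~\ref{thm:main} holds, and $c(y)=1$ for every
non-generic closed point $y$.
\end{enumerate}
\end{theorem}

The punctured spectrum of a Noetherian local ring of depth at least $2$ is connected
\cite[Prop.\,2.1]{Ha}, and depth is unchanged by (strict) henselization. At a point of
codimension one, the points of $\Uh_y$ and $\Ush_y$ are the branches and the geometric
branches of $Y$. Hence:

\begin{corollary}
\label{cor:S2}
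Let $Y$ be a variety of dimension $n\geq2$ which satisfies Serre's condition $S_2$ (for
example, a hypersurface). Then the $N$-fold fibred power detects openness, in the sense
of Theorem~\ref{thm:field}\textup{(1)}, for a given $N\geq2$ if and only if $N\geq n$
and, at each point of codimension one, $Y$ is unibranch with at most $N$ geometric
branches.
\end{corollary}

\begin{example}
\label{ex:umbrella}
Let $m\geq2$ be invertible in a field $k$, and let $Y_m\subset\A^3_k$ be the surface
$u^m=wv^m$. Its normalization is $(v,t)\mapsto(u,v,w)=(tv,v,t^m)$. There is a single
point above the generic point of the singular line $u=v=0$, and the residue field
extension there is separable of degree $m$. So the least exponent which detects openness
over $Y_m$ is $m$. In particular, the theorem of \cite{ABM} holds word for word over the
Whitney umbrella $Y_2$. On the other hand, no exponent works over the product of a
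complex nodal cubic with a line, although this surface has the same \'etale-local
singularities as the umbrella away from its pinch point.
\end{example}

When connectedness fails, one can still test after normalization, as in
\cite[Thm.\,5]{KT}. This needs no Noetherian hypothesis. The \emph{valuative dimension}
of a scheme is the supremum of the ranks of those valuation rings of the residue fields
at its generic points which have a centre on it.

\begin{theorem}
\label{thm:normalization}
Let $Y$ be a scheme with locally finitely many irreducible components and of valuative
dimension at most $n$, where $n\geq1$. Let $\tY$ be the normalization of
$Y_{\mathrm{red}}$. A morphism $X\to Y$ locally of finite type is universally open if
and only if $\Xn\times_Y\tY$ has no vertical component over $\tY$.
\end{theorem}

\begin{remark}
If $Y$ is a variety of dimension at least $2$ over a separably closed field, the word
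``universally'' can be omitted from Theorem~\ref{thm:normalization}, by
Proposition~\ref{prop:open-univ}. Valuative dimension cannot be replaced by Krull
dimension (Example~\ref{ex:valuative}). We do not determine the least exponent for each
individual non-Noetherian base.
\end{remark}

\section{Fibred powers and variation of fibre dimension}
\label{sec:fibre-dim}

From now on, $\vp:X\to Y$ is locally of finite type, $X_T:=X\times_YT$, and closed
subsets carry their reduced structure. For $x\in X$, put
\[
d(x)\ :=\ \trdeg_{\kp(\vp(x))}\kp(x)\,.
\]
We call $\xi\in X$ \emph{fibre-generic} if it is a generic point of its fibre; then
$d(\xi)$ is the dimension of the fibre at $\xi$. If $T\to Y$ has algebraic residue field
extensions, then $X_T\to X$ preserves $d$, and a point of $X_T$ is fibre-generic exactly
when its image is.

We say that $\vp$ is \emph{open at $x$} if it maps neighbourhoods of $x$ onto
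neighbourhoods of $\vp(x)$, and \emph{universally open at $x$} if each base change is
open at each point above $x$. It is \emph{generizing at $x$} if every generization of
$\vp(x)$ is the image of a generization of $x$. Three classical facts will be needed.
\smallskip

(A) Fibre dimension is upper semicontinuous on $X$ (Chevalley; \cite[13.1.3]{EGA}).
In particular, $d(\theta)\leq d(\xi)$ whenever $\theta$ is a generization of a
fibre-generic point $\xi$.
\smallskip

(B) If $\vp$ is open at $x$, then it is generizing at $x$. The converse holds if $\vp$
is locally of finite presentation \cite[1.10.3]{EGA}. Flat morphisms are generizing.
(For the first assertion, note that $\OO_{X,x}\otimes\kp(y')$ is a filtered colimit of
nonzero rings when $y'$ generizes $\vp(x)$.)
\smallskip

(C) The valuative dimension of a Noetherian ring is its Krull dimension \cite{Ja}.
\smallskip

All fibred powers of a universally open morphism are universally open. By (B), they have
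no vertical components. So in each of our criteria for universal openness, only the
converse is at issue.

The next two lemmas adapt the dimension count of \cite{KT} and \cite{ABM}, with
valuations in place of the altitude formula.

\begin{lemma}
\label{lem:jump}
Let $Y$ be integral with generic point $\eta$, and let $y\neq\eta$ be a point such that
$\OO_{Y,y}$ has valuative dimension at most $n$. If $x\in X_y$ has a generization
$\theta\in X_\eta$, then $d(x)\leq d(\theta)+n-1$.
\end{lemma}

\begin{proof}
Choose a valuation ring $V$ of $\kp(\theta)$ which dominates the local ring of
$\overline{\{\theta\}}$ at $x$, and put $V_0=V\cap\kp(\eta)$. Let $K\supset K_0$ be the
residue fields of $V$ and $V_0$. Elements of $V$ whose residues are algebraically
independent over $K_0$ are algebraically independent over $\kp(\eta)$. Therefore
$\trdeg_{K_0}K\leq d(\theta)$.

Suppose that $K_0$ contains $r$ algebraically independent elements over $\kp(y)$. Then it
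has a valuation of rank at least $r$ which is trivial on $\kp(y)$. Composing with $V_0$,
which is not a field, gives a valuation ring of rank at least $r+1$ containing
$\OO_{Y,y}$. Thus $\trdeg_{\kp(y)}K_0\leq n-1$. Since $\kp(x)\subset K$, the lemma
follows.
\end{proof}

\begin{lemma}
\label{lem:count}
Suppose that $\XN$ has no vertical component. Let $y\in Y$ be a non-generic point such
that $\OO_{Y,y}$ has valuative dimension at most $n$, and let $\xi_1,\dots,\xi_N$ be
generic points of $X_y$, not necessarily distinct. Then there are a generic point $\eta$
of $Y$ and generizations $\theta_j\in X_\eta$ of the $\xi_j$, such that
$d(\theta_j)=d(\xi_j)$ for all but at most $n-1$ indices $j$.
\end{lemma}

\begin{proof}
A minimal prime of $\kp(\xi_1)\otimes_{\kp(y)}\dots\otimes_{\kp(y)}\kp(\xi_N)$ gives a
point $\Xi\in\XN$ with projections $\xi_j$ and with $d(\Xi)=\sum d(\xi_j)$. By
hypothesis, $\Xi$ has a generization $\Theta$ over a generic point $\eta$ of $Y$. Let
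$\theta_j$ be the projections of $\Theta$. The fields $\kp(\theta_j)$ generate
$\kp(\Theta)$, so Lemma~\ref{lem:jump}, applied over $\overline{\{\eta\}}$, gives
\[
\sum d(\xi_j)\ \leq\ d(\Theta)+n-1\ \leq\ \sum d(\theta_j)+n-1\,.
\]
By (A), each $d(\xi_j)-d(\theta_j)$ is a nonnegative integer.
\end{proof}

\begin{lemma}
\label{lem:no-drop}
Suppose that $Y$ is locally Noetherian and $\vp$ is generizing. If $x\in X$ and $y'$ is a
generization of $\vp(x)$, then $x$ has a generization $x'$ over $y'$ with
$d(x')\geq d(x)$.
\end{lemma}

\begin{proof}
Using a saturated chain of specializations, we can assume that $\vp(x)$ has codimension
one in $\overline{\{y'\}}$. Then any generization of $x$ over $y'$ will do, by
Lemma~\ref{lem:jump} with $n=1$.
\end{proof}

The following properties are standard; compare \cite[\S\,14]{EGA} and
\cite[\S\,2]{Ko}. We include proofs, since we need pointwise statements and do not
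always assume that the base is Noetherian.

\begin{lemma}
\label{lem:standard}
Let $x\in X$ and $y=\vp(x)$. Each of the following conditions implies that $\vp$ is
universally open at $x$.
\begin{enumerate}
\item[(a)] The restriction of $\vp$ to a closed subscheme through $x$ is universally
open at $x$.
\item[(b)] $\vp$ is universally open at all generic points of $X_y$.
\item[(c)] For some integral surjective $Y'\to Y$, the morphism $X_{Y'}\to Y'$ is
universally open at all points above $x$.
\item[(d)] $Y$ is locally Noetherian, and $X_S\to S$ is universally open at all points
of its closed fibre, where $S=\Spec\OO_{Y,y}^{\mathrm{sh}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) is clear. For (b), let $t\in T$ lie over $y$. The morphism $X_t\to X_y$ is flat, so
each point of $X_t$ has a generization in $X_t$ above a generic point of $X_y$. Any
neighbourhood of the point is a neighbourhood of this generization.

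In (c), the hypothesis is stable under base change, so it is enough to prove openness at
$x$. If $O$ is a neighbourhood of $x$, then the preimage of $\vp(O)$ in $Y'$ is the image
of $O\times_YY'$. Hence it is a neighbourhood of the whole fibre $Y'_y$. As $Y'\to Y$ is
closed and surjective, $\vp(O)$ is a neighbourhood of $y$.

For (d), let $t\in T$ lie over $y$, and put $T'=\Spec\OO_{T,t}^{\mathrm{sh}}$. Then
$T'\to Y$ factors through a local morphism $T'\to S$, so $X_{T'}\to T'$ is generizing at
the points of its closed fibre. Points of $X_t$ lift to this fibre, and generizations of
$t$ lift to $T'$. Thus $X_T\to T$ is generizing at the points of $X_t$, and hence open
there by (B).
\end{proof}

Recall that a point $y$ of an integral scheme $Y$ is \emph{geometrically unibranch} if
the normalization $\tY$ has a single point above $y$, with purely inseparable residue
field extension. The closed point of the spectrum of a strictly henselian local domain
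has this property, because a domain which is integral over a henselian local ring is
local. The next lemma is a form of Chevalley's criterion \cite[14.4.4]{EGA}.

\begin{lemma}
\label{lem:chevalley}
Let $Y$ be integral, let $y$ be a geometrically unibranch point, and let $\xi$ be a
generic point of $X_y$. Suppose that $\xi$ has a generization $\theta$ in the generic
fibre with $d(\theta)\geq d(\xi)$. Then $\overline{\{\theta\}}\to Y$, and hence also
$\vp$, is universally open at $\xi$.
\end{lemma}

\begin{proof}
We can assume that $Y=\Spec R$ and $X=\overline{\{\theta\}}=\Spec A$, so that
$R\subset A$ are domains. By (A), $d(\theta)=d(\xi)=:e$.

First suppose that $R$ is normal. Elements of $A$ which give a transcendence basis of
$\kp(\xi)$ over $\kp(y)$ define a homomorphism $P:=R[t_1,\dots,t_e]\to A$, which is
quasi-finite at $\xi$. By Zariski's main theorem \cite[Tag 00Q9]{St}, a neighbourhood of
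$\xi$ is open in $\Spec A_0$, for some finite $P$-subalgebra $A_0\subset A$. Since
$d(\theta)=e$, the map $P\to A_0$ is injective. It suffices to show that
$\Spec A_0\to\Spec P$ is universally open.

Let $P'$ be a $P$-algebra, and let $a=\sum a_i\otimes p_i\in A_0\otimes_PP'$. Introduce
indeterminates $u_i$, and put $\alpha=\sum a_iu_i\in A_0[u]$. As $P[u]$ is normal,
$P[u][\alpha]\cong P[u][z]/(f)$ with $f$ monic. Moreover,
$\Spec A_0[u]\to\Spec P[u][\alpha]$ is surjective. The base change $u_i\mapsto p_i$
gives a surjection
\[
\Spec(A_0\otimes_PP')\ \longrightarrow\ \Spec P'[z]/(f')\,,
\]
with $f'$ monic, under which $z$ pulls back to $a$. So $\{a\neq0\}$ and $\{z\neq0\}$ have
the same image in $\Spec P'$. This image is open, because $P'[z]/(f')$ is flat and
finitely presented over $P'$.

In general, let $\widetilde A$ be the subring of $\kp(\theta)$ generated by $A$ and the
normalization of $R$. Then $\Spec\widetilde A$ is a closed subscheme of $X_{\tY}$ which
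maps onto $X$. It therefore contains the unique point of $X_{\tY}$ above $\xi$. Apply the
normal case to this point, and then Lemma~\ref{lem:standard}(a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalization}]
Suppose that $\Xn\times_Y\tY=(X_{\tY})^{\{n\}}$ has no vertical component. The morphism
$\tY\to Y$ is integral and surjective, and $\tY$ has the same valuative dimension as $Y$.
By Lemma~\ref{lem:standard}(c), we can assume that $Y$ is normal and integral. Every
fibre-generic point $\xi$ has a generization $\theta$ in the generic fibre with
$d(\theta)=d(\xi)$. This is trivial if $\xi$ lies in the generic fibre, and otherwise
follows from Lemma~\ref{lem:count} with $\xi_1=\dots=\xi_n=\xi$. Now use
Lemmas~\ref{lem:chevalley} and~\ref{lem:standard}(b).
\end{proof}

\begin{example}
\label{ex:valuative}
Let $n\geq2$, $K=k(t_2,\dots,t_n)$ and $V=K[[s]]$. The ring $R=k+sV$ is a normal local
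domain of Krull dimension $1$. Define $X\subset\A^n_R$ by
$sx_1+st_2x_2+\dots+st_nx_n=0$. The set $X_V$ is the union of a hyperplane $L$ and the
closed fibre, so $X$ is not universally open over $R$. However, $X^{\{n-1\}}$ has no
vertical component. Indeed, $n-1$ generic vectors of $L_K$ determine the $t_i$, so their
coordinates generate a field of transcendence degree $(n-1)+(n-1)^2=n(n-1)$ over $k$.
Thus the generic point of the closed fibre $\A_k^{n(n-1)}$ of $X^{\{n-1\}}$ is in the
image of the flat $V$-scheme $L^{\{n-1\}}$, and so it generizes to the generic fibre.
\end{example}

\section{Propagation of openness between branches}
\label{sec:sufficiency}

\begin{proposition}
\label{prop:spread}
Let $S$ be the spectrum of a strictly henselian Noetherian local ring, and let $U$ be its
punctured spectrum. Let $X\to S$ be locally of finite type, with $X_U\to U$ generizing.
For a generic point $\xi$ of the closed fibre, put
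\[
Z(\xi):=\{s\in U:\ \xi\text{ has a generization }\theta\text{ over }s
\text{ with }d(\theta)\geq d(\xi)\}\,.
\]
\begin{enumerate}
\item[(a)] $Z(\xi)$ is a union of connected components of $U$.
\item[(b)] If $Z(\xi)=U$, then $X\to S$ is universally open at $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $Z(\xi)$ is stable under generization, by Lemma~\ref{lem:no-drop} applied to
$X_U\to U$. We claim that it is also stable under specialization in $U$. Let
$s\in Z(\xi)$, let $\theta$ be as in the definition, and put $T=\overline{\{s\}}$ and
$W=\overline{\{\theta\}}$. The scheme $T$ is the spectrum of a strictly henselian local
domain. So $W\to T$ is generizing at $\xi$, by Lemma~\ref{lem:chevalley} and (B). Given
$s'\in T\cap U$, we can therefore find a generization $\theta'\in W$ of $\xi$ over $s'$,
and we can take $\theta'$ to be fibre-generic in $W$. Since $\theta$ generizes $\theta'$,
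(A) gives $d(\theta')\geq d(\theta)\geq d(\xi)$. This proves the claim.

It follows that $Z(\xi)$ contains each irreducible component of $U$ which it meets. There
are finitely many such components, so (a) holds.

(b) Let $B$ be an irreducible component of $S$. Then $X_B\to B$ is universally open at
$\xi$, by Lemma~\ref{lem:chevalley}. (Take $\theta=\xi$ if $B$ is a point.) Apply
Lemma~\ref{lem:standard}(c) to $\coprod B\to S$.
\end{proof}

Let $y$ be a non-generic point of a locally Noetherian scheme $Y$, and let $\Gamma_y$ be
the Galois group of $\OO_{Y,y}^{\mathrm{sh}}$ over $\OO_{Y,y}^{\mathrm{h}}$. The map
$\Ush_y\to\Uh_y$ is closed and surjective, and its fibres are the $\Gamma_y$-orbits.
Consequently:
\begin{equation}
\label{eqn:transitive}
\Uh_y\text{ is connected}\quad\Longrightarrow\quad
\Gamma_y\text{ acts transitively on }\pi_0(\Ush_y)\,.
\end{equation}
Otherwise the union of the translates of one component, and its complement, would have
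disjoint nonempty closed images covering $\Uh_y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(2)}$\Rightarrow$\textup{(1)}]
Suppose that $\XN$ has no vertical component. We prove by induction on
$n=\dim\OO_{Y,y}$ that $\vp$ is universally open at all points of $X_y$.

Put $S=\Spec\OO_{Y,y}^{\mathrm{sh}}$, and let $U$ be its punctured spectrum. The points
of $U$ lie over proper generizations of $y$, so $X_U\to U$ is generizing, by induction.
By Proposition~\ref{prop:spread}(b) and Lemma~\ref{lem:standard}(b),\,(d), it is enough to
show that $Z(\xi)=U$ for every generic point $\xi$ of the closed fibre of $X_S$. There is
nothing to prove if $n=0$.

Let $n\geq1$, and let $U_1,\dots,U_c$ be the connected components of $U$, where $c=c(y)$.
Suppose that $Z(\xi)\neq U$. By Proposition~\ref{prop:spread}(a), $Z(\xi)$ is disjoint from
one of the $U_i$. The group $\Gamma_y$ acts on $X_S$, and $Z(\gamma\xi)=\gamma Z(\xi)$.
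By \eqref{eqn:transitive}, there are conjugates $\xi^{(1)},\dots,\xi^{(c)}$ of $\xi$ with
\begin{equation}
\label{eqn:miss}
Z(\xi^{(i)})\cap U_i=\emptyset\,,\qquad i=1,\dots,c\,.
\end{equation}

The morphism $S\to Y$ is flat with zero-dimensional fibres, so $(X_S)^{\{N\}}$ has no
vertical component over $S$. Since $cn\leq N$, we can form a list $\xi_1,\dots,\xi_N$ of
generic points of the closed fibre in which each $\xi^{(i)}$ is entered at least $n$
times. Let $\eta$ be the generic point of $S$ given by Lemma~\ref{lem:count}. It lies in
some $U_i$. There are at most $n-1$ exceptional indices, so at least one entry equal to
$\xi^{(i)}$ is not exceptional. Hence $\eta\in Z(\xi^{(i)})$, which contradicts
\eqref{eqn:miss}.
\end{proof}

\section{Non-open morphisms with no vertical components in a given power}
\label{sec:necessity}

Condition (1) of Theorem~\ref{thm:main} or of Theorem~\ref{thm:field} passes from $Y$ to
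the open subschemes of $Y_{\mathrm{red}}$. It also forces every irreducible component of
$Y$ to be open, since the inclusion of a component is equal to all its fibred powers.
To study a non-generic point $y$, we can therefore assume that $Y$ is affine and
integral. Put $C=\overline{\{y\}}$.

\begin{lemma}
\label{lem:etale}
Suppose that $\Uh_y$ or $\Ush_y$ is a disjoint union of $r$ nonempty open sets. Then there
is an \'etale morphism $Y_1\to Y$ of finite type with the following properties.
\begin{enumerate}
\item[(a)] The preimage $C_1$ of $C$ is irreducible, and its generic point $y_1$ is the only
point of $Y_1$ above $y$. In the case of $\Uh_y$, the morphism $C_1\to C$ is an open
immersion.
\item[(b)] $Y_1\setminus C_1$ is a disjoint union of open sets $V_1,\dots,V_r$, and the
closure of $V_i$ is $Z_i:=V_i\cup C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The punctured spectrum is the limit of the schemes $Y_\lambda\setminus C_\lambda$, where
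$(Y_\lambda,y_\lambda)$ runs over the affine \'etale neighbourhoods of $y$ of the
appropriate kind, and $C_\lambda$ is the preimage of $C$. The idempotents which define the
decomposition come from some $\lambda$. This gives open sets $V_i$, each containing a
generization of $y_\lambda$. Since $C_\lambda$ is \'etale over $C$, the point $y_\lambda$ is
one of its generic points. Remove from $Y_\lambda$ the other irreducible components of
$C_\lambda$. In the henselian case, $C_\lambda\to C$ is now birational, and it becomes an open
immersion after removal of a further proper closed subset of $C_\lambda$.
\end{proof}

Suppose that $r\geq2$. Since $Y_1$ is \'etale over $Y$, the diagonal is open in each of its
fibred powers. For $l\geq1$, the diagonal meets $Z_1^{\{l\}}\times_YZ_2$ in
$Z_1\cap Z_2=C_1$. Thus
\begin{equation}
\label{eqn:mixed}
Z_1^{\{l\}}\times_YZ_2\ \text{ has a nonempty open subset which lies over }C\,.
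\end{equation}

The second construction below uses the hypersurface $\sum a_ix_i=0$ on one part of the base
and the whole affine space on the rest. This idea is taken from \cite[Examples 3 and 8]{KT};
here it is carried out on an \'etale neighbourhood and combined with
\eqref{eqn:transitive}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(1)}$\Rightarrow$\textup{(2)}]
We show that failure of (2) at $y$ produces a counterexample to (1).
\smallskip

\emph{Case 1: $\Uh_y$ is disconnected.} Apply Lemma~\ref{lem:etale} to $\Uh_y$, with $r=2$.
For $i=1,2$, no fibred power $Z_i^{\{l\}}$ has a vertical component. Indeed, over
$Y\setminus C$ this power is \'etale. Its points over $C$ all lie on the diagonal copy of
$Z_i$, because $C_1\to C$ is an open immersion, and $V_i$ is dense in $Z_i$. On the other
hand, $Z_1\times_YZ_2\to Z_2$ is not open, by \eqref{eqn:mixed} and the density of $V_2$ in
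$Z_2$. So $Z_1\to Y$ is not universally open.
\smallskip

\emph{Case 2: $\Uh_y$ is connected and $N<cn$, where $c=c(y)$ and $n=\dim\OO_{Y,y}$.}
Choose a system of parameters $a_1,\dots,a_n$ of $\OO_{Y,y}$. After shrinking $Y$, the $a_i$
are regular functions on $Y$ with common zero set $C$. Apply Lemma~\ref{lem:etale} to
$\Ush_y$, with $r=c$, and define a reduced closed subscheme of $\A^n_{Y_1}$ by
\[
X\ :=\ \{a_1x_1+\dots+a_nx_n=0\}\ \cup\ \A^n_{Y_1\setminus V_1}\,.
\]
This scheme is smooth over $Y\setminus C$. Its part over $C$ is, as a set, $\A^n_{C_1}$.

Put $S=\Spec\OO_{Y,y}^{\mathrm{sh}}$ and $U=\Ush_y$. Every point of the closed fibre of
$Y_1\times_YS$ lies on a section, and sections are open immersions. Hence the closed fibre of
$X_S$ is covered by the open subschemes $X_\sigma:=X\times_{Y_1,\sigma}S$, where $\sigma$ runs
over the $Y$-morphisms $S\to Y_1$. Each $\sigma$ is flat and maps the closed point to $y_1$.
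So the $c$ sets $\sigma^{-1}(V_i)$ are nonempty, and they must be the connected components of
$U$. Write $U_\sigma=\sigma^{-1}(V_1)$. As a subset of $\A^n_S$,
\begin{equation}
\label{eqn:Xsigma}
X_\sigma\ =\ \{a_1x_1+\dots+a_nx_n=0\}\ \cup\ \A^n_{S\setminus U_\sigma}\,.
\end{equation}

We first check that $X\to Y$ is not universally open. Let $T\subset\overline{U_\sigma}$ be a
one-dimensional integral closed subscheme of $S$. By \eqref{eqn:Xsigma}, $X_\sigma\times_ST$
is a proper closed subset of $\A^n_T$ which contains the closed fibre. This fibre has
codimension one in $\A^n_T$, so it is a vertical component of $X_\sigma\times_ST$ over $T$.

It remains to show that $\XN$ has no vertical component. Since $\XN$ is smooth over
$Y\setminus C$, it is enough to show that each point over $C$ has a generization over
$Y\setminus C$. Since $\A^n_{C_1}$ is flat over $C$, we need only consider points over $y$.
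Such a point lifts to the closed fibre of one of the schemes
\[
X'\ :=\ X_{\sigma_1}\times_S\dots\times_SX_{\sigma_N}\ \subset\ \A_S^{nN}\,.
\]
The closed fibre of $X'$ is, as a set, the whole closed fibre of $\A_S^{nN}$. Let $\omega$ be
its generic point.

As $N<cn$, some connected component $U'$ of $U$ occurs at most $n-1$ times among
$U_{\sigma_1},\dots,U_{\sigma_N}$. By \eqref{eqn:transitive}, the closure of every connected
component of $U$ has dimension $n$. Choose an $n$-dimensional irreducible component $B$ of
$\overline{U'}$. If $U_{\sigma_j}\neq U'$, then $X_{\sigma_j}$ contains $\A^n_B$. Therefore
$X'$ contains a subset of $\A_B^{nN}$ which passes through $\omega$ and is defined by at most
$n-1$ equations. The local ring of $\A_B^{nN}$ at $\omega$ has dimension $n$. By Krull's height
theorem, $\omega$ has a proper generization in $X'$. This generization cannot lie in the closed
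fibre, so it lies over $U$, and hence over $Y\setminus C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
An open morphism to $\Spec R$, locally of finite type, is universally open, by
Lemmas~\ref{lem:no-drop}, \ref{lem:chevalley} and~\ref{lem:standard}(b). The zero-divisors of
a reduced Noetherian ring form the union of its minimal primes, so torsion-freeness of
$(A^{\otimes_R^n})_{\mathrm{red}}$ means that there is no vertical component. Both assertions now
follow from Theorem~\ref{thm:main}. For the second, replace the counterexample by an affine
neighbourhood of a point at which it is not open.
\end{proof}

The factor $\dim\OO_{Y,y}$ in Theorem~\ref{thm:main} is due entirely to jumps of fibre
dimension.

\begin{proposition}
\label{prop:equidim}
Let $Y$ be locally Noetherian, and let $N\geq1$. Condition \textup{(1)} of
Theorem~\ref{thm:main} holds for all those morphisms whose nonempty fibres are of one and the
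same pure dimension if and only if, for every non-generic $y$, the scheme $\Uh_y$ is connected
and $c(y)\leq N$.
\end{proposition}

\begin{proof}
For sufficiency, repeat the proof in Section~\ref{sec:sufficiency}, but enter each $\xi^{(i)}$
in the list only once. Each point $\theta_j$ of Lemma~\ref{lem:count} can be replaced by a
fibre-generic generization in the same fibre. Then $d(\theta_j)=d(\xi_j)$ for \emph{all} $j$,
which again contradicts \eqref{eqn:miss}.

For necessity, note that the inclusion of a component and the morphism of Case~1 are
quasi-finite. If $\Uh_y$ is connected and $N<c(y)$, use the quasi-finite $Y$-scheme
$X=Y_1\setminus V_1$, in the notation of Case~2. Now $X_\sigma=S\setminus U_\sigma$ as a set.
This is not open in $S$, so $X\to Y$ is not universally open. Any $N$ of the $X_\sigma$ contain a
common connected component of $U$. As in Case~2, it follows that $\XN$ has no vertical component.
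\end{proof}

\begin{remark}
\label{rem:kollar}
Lemma~28 in the arXiv version of \cite{Ko} states a criterion of this kind with $N=2$, for
dominant morphisms to any connected base. Proposition~\ref{prop:equidim} shows that a hypothesis
on the base is needed there. The simplest example is the normalization of a complex nodal cubic,
with one of the two points above the node removed. This morphism is equal to its fibred square,
and is not universally open.
\end{remark}

\section{Zariski openness over a field}
\label{sec:field}

We will use a theorem of Poonen \cite[Thm.\,1]{Po}: if $f:T\to T'$ is a morphism of schemes of
finite type over a field and $\dim\overline{f(T)}\geq1$, then there is a closed point $t\in T$
such that $\kp(t)$ is purely inseparable over $\kp(f(t))$. For finite birational morphisms, part
(b) of the next proposition should be compared with \cite[(14.6)]{Ko}.

\begin{proposition}
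\label{prop:open-univ}
Let $Y$ be an integral scheme of finite type over a field $k$. Assume that either
\begin{enumerate}
\item[(a)] $c(y)=1$ for every non-generic closed point $y$, or
\item[(b)] $k$ is separably closed and $\dim Y\geq2$.
\end{enumerate}
Then every open morphism $\vp:X\to Y$ locally of finite type is universally open.
\end{proposition}

\begin{proof}
If $\dim Y\leq1$, then (a) says that $Y$ is geometrically unibranch, and
Lemmas~\ref{lem:no-drop}, \ref{lem:chevalley} and~\ref{lem:standard}(b) apply. So we can assume
that $\dim Y\geq2$, and that $X$ and $Y$ are affine. Let $\nu:\tY\to Y$ be the normalization,
which is finite, and put $\tX=X_{\tY}$. Call a fibre-generic point $\tilde\xi\in\tX$ \emph{good}
if it has a generization $\tilde\theta$ in the generic fibre with
$d(\tilde\theta)\geq d(\tilde\xi)$. By Lemmas~\ref{lem:chevalley}
and~\ref{lem:standard}(b),\,(c), $\vp$ is universally open at all points of $X_y$ provided that
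all fibre-generic points of $\tX$ above $y$ are good.
\smallskip

\emph{Step 1. Let $\tilde y\in\tY$ be a closed point whose residue field is purely inseparable
over that of $y=\nu(\tilde y)$. Then every generic point $\tilde\xi$ of $\tX_{\tilde y}$ is
good.}

Let $Y_0\subset Y$ be a dense open set over which $\nu$ is an isomorphism. By prime avoidance,
there is a nonzero regular function $f$ on $\tY$ which vanishes at $\tilde y$, vanishes at no
other point above $y$, and does not vanish identically on any positive-dimensional irreducible
component of $\tY\setminus\nu^{-1}(Y_0)$. Let $\tilde z$ be the generic point of an irreducible
component of $\{f=0\}$ through $\tilde y$. This component has codimension one and positive
dimension, so $\nu(\tilde z)\in Y_0$.

Let $\xi\in X$ be the image of $\tilde\xi$. By Lemma~\ref{lem:no-drop}, $\xi$ has a generization
$w$ over $\nu(\tilde z)$, and $w$ has a generization $\theta$ in the generic fibre, with
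$d(\theta)\geq d(w)\geq d(\xi)$. The points $w$ and $\theta$ lie over $Y_0$, so they lift uniquely
to points $\tilde w$ and $\tilde\theta$ of $\tX$, and $\tilde\theta$ generizes $\tilde w$. Since
$\tX\to X$ is closed, $\tilde w$ specializes to a point above $\xi$. The image of this point in
$\tY$ is a zero of $f$ above $y$, so it is $\tilde y$. By pure inseparability, $\tilde\xi$ is the
only point of $\tX$ above both $\xi$ and $\tilde y$. Thus $\tilde\theta$ generizes $\tilde\xi$, as
required.
\smallskip

\emph{Step 2. Every fibre-generic point $\tilde\xi$ over a non-closed point $\tilde y$ is good.}

Suppose not, and put $e=d(\tilde\xi)$. Remove from $\tX$ all dominant irreducible components whose
generic fibre has dimension at least $e$, and all points at which the fibre dimension exceeds $e$.
What remains is an open neighbourhood $O$ of $\tilde\xi$, whose generic fibre is empty or of
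dimension less than $e$. Put $W=O\cap\overline{\{\tilde\xi\}}$. If $w$ is fibre-generic in $W$,
then $d(w)\geq e$ by (A). Hence $d(w)=e$, and $w$ is fibre-generic in $\tX$. All generizations of
$w$ lie in $O$, so $w$ is not good.

The image of $W$ in $\tY$ is constructible, so it contains a dense open subset $T$ of
$\overline{\{\tilde y\}}$. We have shown that every fibre over $T$ has a generic point which is not
good. But $T$ has positive dimension and is quasi-finite over $Y$. By Poonen's theorem, $T$ contains
a point to which Step~1 applies; a contradiction.
\smallskip

In case (b), Step~1 applies to all closed points, and the proof is complete. In case (a), Step~2
shows that $\vp$ is universally open over all non-closed points. Let $y$ be closed, and put
$S=\Spec\OO_{Y,y}^{\mathrm{sh}}$ and $U=\Ush_y$. Then $X_U\to U$ is generizing. Let $\xi$ be a
generic point of the closed fibre of $X_S$. Apply Lemma~\ref{lem:no-drop} to the image of $\xi$ in
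$X$ and the generic point of $Y$, and lift the resulting generization along the flat morphism
$X_S\to X$. This shows that $Z(\xi)\neq\emptyset$. Since $U$ is connected,
Proposition~\ref{prop:spread} and Lemma~\ref{lem:standard}(b),\,(d) show that $\vp$ is universally
open at all points of $X_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Under either condition the irreducible components of $Y$ are open, by Theorem~\ref{thm:main} and the
beginning of Section~\ref{sec:necessity}. So we can assume that $Y$ is affine and integral. Then (2)
implies (1), by Theorem~\ref{thm:main} and Proposition~\ref{prop:open-univ}(a).

Assume (1). We claim that the morphisms $Z_1\to Y$ and $Z_2\to Y$ given by Lemma~\ref{lem:etale},
with $r\geq2$, can never both be open. Otherwise $Z_1\amalg Z_2\to Y$ would be open. But $N\geq2$,
so its $N$-fold fibred power contains $Z_1^{\{N-1\}}\times_YZ_2$ as an open subscheme, and has a
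vertical component by \eqref{eqn:mixed}.

If some $\Uh_y$ were disconnected, then the schemes $Z_i^{\{N\}}$ of Case~1 in
Section~\ref{sec:necessity} would have no vertical components. Both $Z_i\to Y$ would then be open by
(1), contrary to the claim. So every $\Uh_y$ is connected.

Now suppose that $y$ is a non-generic closed point with $c(y)\geq2$. Apply Lemma~\ref{lem:etale} to
$\Ush_y$, with $r=c(y)$. Then $C_1=\{y_1\}$, and $Z_i\to Y$ is \'etale away from $y_1$. Choose
$\sigma:S\to Y_1$ as in Case~2. The set $\sigma^{-1}(V_i)$ is a connected component of $\Ush_y$. By
\eqref{eqn:transitive}, it maps onto the punctured spectrum of $\OO_{Y,y}$. Hence $Z_i\to Y$ is also
generizing at $y_1$, and so it is open for every $i$. This again contradicts the claim.

Thus $c(y)=1$ at all non-generic closed points. By Proposition~\ref{prop:open-univ}(a), openness and
universal openness agree over $Y$. So condition (1) of Theorem~\ref{thm:main} holds, and therefore
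so does its condition (2).
\end{proof}

\end{document}
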